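\documentclass[preprint,11pt]{elsarticle}
\biboptions{sort&compress}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\begin{frontmatter}
\title{Exact Rogue Waves in Non-integrable Bragg Gratings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the non-integrable coupled mode equations of a Bragg grating have
exact, radiation-free rogue waves when self-phase modulation is stronger than
cross-phase modulation. Sharp-edged pulses, whose peak may approach nine times
the background intensity, exist at all powers above an explicit threshold, and
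regular rogue waves bifurcate from that threshold. For arbitrary self-phase
modulation, we prove that no regular rogue wave exists on a background that is
strictly stable to long modulations.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Short-lived waves of exceptional height are observed on the sea surface as well
as in optical fibers \cite{kharif,solli}. Their standard prototype is the
Peregrine solution of the focusing nonlinear Schr\"odinger (NLS) equation
\cite{peregrine,kibler}, which rises from a continuous wave (CW) and returns to
it without emitting radiation. Many integrable multicomponent systems have
similar solutions. In several of them, the explicit formulas are valid precisely
when the modulation instability (MI) of the CW is of baseband type
\cite{baronio14,baronio15}. Much less is known without integrability.
Peregrine-like states have been continued numerically to generalized NLS
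equations \cite{ward}, and space-time localized solutions have been shown to
exist for semilinear wave equations with variable coefficients \cite{henninger}.

Bragg gratings are a natural setting for this question. Their coupled mode
equations (CMEs) contain both cross-phase modulation (XPM) and self-phase
modulation (SPM), and reduce to the integrable massive Thirring model (MTM) when
SPM is dropped. Degasperis, Wabnitz and Aceves \cite{dwa} found the fundamental
rogue wave of the MTM. Solutions of higher order followed \cite{guo,ye,chen}, and
Zhao and Pelinovsky \cite{zhao} recently compared their existence range with the
complete stability diagram of the CW. All these results require the absence of
SPM. With SPM, the known exact solutions include traveling solitons \cite{aw} and
waves of spatially uniform intensity that are localized in time \cite{xie}. In
the simulations of Ref.~\cite{dwa}, an extreme peak still forms in the presence
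of SPM, but it is followed by dispersive waves. To our knowledge, no exact rogue
wave of the CMEs has been obtained for any nonzero SPM.

In this Letter, we prove that such waves exist whenever SPM exceeds XPM. In this
regime a sufficiently intense CW can be unstable at every wavenumber, so that it
supports no linear waves into which a pulse could radiate. On each of these
backgrounds we construct rogue waves of large amplitude, in the form of short
pulses with sharp edges. Near the power threshold we also construct regular rogue
waves of small amplitude. Finally, we prove a necessary condition for regular
rogue waves that holds for any SPM, and which shows that the threshold is sharp.
Neither SPM nor the grating strength is assumed to be small.

The results are stated in section \ref{sec:theo}. We derive the large-amplitude
solution in section \ref{sec:large}, and treat regular solutions in section
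\ref{sec:reg}. Section \ref{sec:concl} discusses physical settings and the cases
that remain open.

\section{Analytical results}
\label{sec:theo}

In the notation of Ref.~\cite{dwa}, the forward and backward envelopes obey
\begin{equation}\label{cme}
U_\xi=-i\nu V-\frac{i}{\nu}(|V|^2+\sigma|U|^2)U,\qquad
V_\eta=-i\nu U-\frac{i}{\nu}(|U|^2+\sigma|V|^2)V .
\end{equation}
Here $\partial_\xi=\partial_t+c\partial_z$, $\partial_\eta=\partial_t-c\partial_z$,
the constant $\nu\ne0$ is real, and $\sigma$ is the ratio of SPM to XPM. The CW
background is $U_0=ae^{i\phi}$, $V_0=-be^{i\phi}$, with real $a,b\neq0$ and
\[
\phi=\Big(\frac{\nu b}{a}-\frac{b^2+\sigma a^2}{\nu}\Big)\xi
+\Big(\frac{\nu a}{b}-\frac{a^2+\sigma b^2}{\nu}\Big)\eta .
\]
Let us set $U=U_0u$, $V=V_0v$, $x=\nu b\xi/a$, $y=\nu a\eta/b$, and introduce the
intensity deviations $n=|u|^2-1$, $m=|v|^2-1$. Then
\begin{equation}\label{uv}
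iu_x+v-u+(An+Gm)u=0,\qquad iv_y+u-v+(Bm+Gn)v=0,
\end{equation}
where
\[
G=-ab/\nu^2,\qquad A=\sigma G\varrho,\qquad B=\sigma G/\varrho,\qquad
\varrho=a^2/b^2 .
\]
We shall also write $\alpha=2A-1$, $\beta=2B-1$ and $g=2G+1$.

A solution of (\ref{uv}) is a bounded measurable pair $(u,v)$, locally absolutely
continuous in $x$ and in $y$ respectively, that satisfies the equations almost
everywhere. As usual for semilinear hyperbolic systems, this allows jumps across
characteristics. We call a nonconstant solution a \emph{rogue wave} if
\begin{equation}\label{def}
(u,v)\to(1,1)\ \text{ uniformly as } |x|+|y|\to\infty,\qquad
n,m\in L^2(\R^2).
\end{equation}
The second requirement rules out a dispersive wake of amplitude $|t|^{-1/2}$. A
rogue wave is \emph{regular} if $u,v\in C^1$ and $\nabla u,\nabla v\in L^2(\R^2)$.
Up to a constant phase, the MTM solution of Ref.~\cite{dwa} is a regular rogue wave.

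The MI of Bragg gratings is well documented \cite{adw,desterke}. In our
variables, perturbations proportional to $e^{i(px+qy)}$ satisfy $D(p,q)=0$, where
(see section \ref{sec:reg})
\begin{equation}\label{D}
D(p,q)=p^2q^2+\beta p^2-2gpq+\alpha q^2 .
\end{equation}
Long modulations have complex velocities, which is baseband MI, when the quantity
\begin{equation}\label{disc}
\alpha\beta-g^2=4(\sigma^2-1)G^2-2G\,[\sigma(\varrho+\varrho^{-1})+2]
\end{equation}
is positive. For $\sigma=0$ this is the existence condition $0<ab<\nu^2$ of
Ref.~\cite{dwa}, and there $\alpha=\beta=-1$. We consider instead the backgrounds with
\begin{equation}\label{FU}
\alpha>0,\qquad\beta>0,\qquad\alpha\beta>g^2 .
\end{equation}
For these, $D$ has no real zero except the origin, so every nonzero wavenumber
is unstable. In physical terms, (\ref{FU}) reads
\begin{equation}\label{thr}
|\sigma|>1,\qquad\sigma ab<0,\qquad
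\frac{|ab|}{\nu^2}>\frac{|\sigma|(\varrho+\varrho^{-1})+2\sgn\sigma}{2(\sigma^2-1)} .
\end{equation}
Indeed, both conditions imply $A,B>0$, hence $\alpha\beta\le(2|\sigma G|-1)^2$,
while $g^2\ge(2|G|-1)^2$. Thus $\alpha\beta>g^2$ forces $|\sigma|>1$ if
$\alpha,\beta>0$, and $|\sigma|<1$ if $\alpha,\beta<0$. The rest follows from
(\ref{disc}).

For $u=1$, the second of Eqs.~(\ref{uv}) describes a driven Kerr oscillator. If
$\beta>0$, the point $v=1$ is a saddle, with the homoclinic orbit
\begin{equation}\label{h}
h(y)=1+\frac{\mu}{2}-\frac{B\mu^2}{4}+\frac{i\mu'}{2},\qquad
\mu(y)=\frac{2\beta}{B\,[\sqrt{2B}\cosh(\sqrt\beta\,y)-1]} .
\end{equation}
This fact, and the relation $|h|^2=1+\mu$, follow by substitution from
\begin{equation}\label{mu}
\mu'^2=\mu^2\,[\,2B-(1-B\mu/2)^2\,].
\end{equation}
Our main result is that this orbit generates rogue waves of the full system.

\medskip\noindent
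\textbf{(I)} \emph{Suppose that (\ref{FU}) holds. For every sufficiently small
$\delta>0$, there are a function $\tau$ on $(0,\delta)$, bounded independently of
$\delta$, and a rogue wave of (\ref{uv}) such that, uniformly on $\R^2$,}
\begin{equation}\label{RW}
u=1+O(\delta),\qquad
v=\begin{cases}h(y-\tau(x))+O(\delta),&0<x<\delta,\\
1+O(\delta),&\text{otherwise.}\end{cases}
\end{equation}
\emph{In particular,}
\begin{equation}\label{peak}
\sup|V|^2/b^2=\big(1+\sqrt{2/B}\big)^2+O(\delta).
\end{equation}

The solution is a backward pulse of width $\delta$, which grows out of the CW and
fades back into it. Its edges are jumps of $v$, whose size tends to zero as
$t\to\pm\infty$. Exchanging the two components gives a forward pulse. At the
threshold in (\ref{thr}) one finds
\begin{equation}\label{edge}
\alpha=\frac{(1+\sigma\varrho)^2}{\sigma^2-1},\qquad
\beta=\frac{(1+\sigma/\varrho)^2}{\sigma^2-1},\qquad
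g=\frac{(1+\sigma\varrho)(1+\sigma/\varrho)}{\sigma^2-1}.
\end{equation}
Hence, for every $\sigma<-1$, the choice $\varrho=-\sigma$ brings the ratio
(\ref{peak}) arbitrarily close to the MTM value of \emph{nine}. For $\sigma>1$ and
large $\varrho$, it approaches $(1+2\sqrt{1-\sigma^{-2}})^2$.

Close to the threshold there is a second family. It is shaped by the lump of the
Kadomtsev--Petviashvili (KP-I) equation, also known as the Boussinesq rogue wave
\cite{clarkson},
\begin{equation}\label{lump}
\Lambda(Y,X)=\frac{4(X^2-Y^2+3)}{(X^2+Y^2+3)^2},\qquad
(\Lambda_{YY}-\Lambda+3\Lambda^2)_{YY}=\Lambda_{XX}.
\end{equation}

\noindent
\textbf{(II)} \emph{Fix $|\sigma|>1$, $\varrho\notin\{1,-\sigma,-1/\sigma\}$ and
an integer $k\ge1$. If (\ref{thr}) holds and $\varepsilon=\sqrt{\alpha\beta-g^2}$
is sufficiently small, there is a regular rogue wave of class $C^k$. With
$r=g/\beta$, it satisfies $m=-rn+o(\varepsilon^2)$ and}
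\begin{equation}\label{small}
n=\frac{4\varepsilon^2}{\beta(1+r)^2(r-1)}\,
\Lambda\Big(\frac{\varepsilon(y+rx)}{\sqrt\alpha},
\frac{\varepsilon^2x}{\beta\sqrt\alpha}\Big)+o(\varepsilon^2),
\end{equation}
\emph{uniformly on $\R^2$.}

\medskip\noindent
\textbf{(III)} \emph{For any real $\sigma$, there is no regular rogue wave if
$\alpha\beta<g^2$.}

\medskip
For $|\sigma|>1$ and $\sigma ab<0$, regular rogue waves therefore do not exist
below the threshold (\ref{thr}), whereas they do exist just above it for the
ratios $\varrho$ allowed in (II). For the MTM, (III) shows that $0<ab\le\nu^2$ is
necessary without assuming that the solution is rational.

\section{Large-amplitude solution}
\label{sec:large}

To prove (I), we place $v$ near the orbit $h$ on the characteristics
$0<x<\delta$, and near the saddle on all the others. Such a choice of branches
has precedents in discontinuous reaction-diffusion patterns \cite{mimura} and in
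discrete breathers \cite{mackay}. The difficulty here is that $h$ can be shifted
independently on each characteristic, which leaves a continuum of solvability
conditions for the delay $\tau(x)$. Below, a subscript $\tau$ on a function of
$y$ denotes translation, as in $h_\tau(y)=h(y-\tau)$. Constants $C$ depend only
on $A,B,G$.

\medskip\noindent\emph{Elimination of the backward wave.}
Let $u=\sqrt{1+n}\,e^{i\theta}$, $v=Ze^{i\theta}$, $\omega=\theta_y$ and
$w=(n,\omega)$, so that $m=|Z|^2-1$. Eqs.~(\ref{uv}) become
\begin{align}
&\cE(Z;w):=iZ_y-\omega Z+\sqrt{1+n}-Z+(Bm+Gn)Z=0,\label{E}\\
&n_x=-2\sqrt{1+n}\,\im Z,\qquad
\theta_x=\Pi:=\frac{\re Z}{\sqrt{1+n}}-1+An+Gm.\label{nth}
\end{align}
For any $Z$ one has the identity
\begin{equation}\label{my}
m_y=2\sqrt{1+n}\,\im Z+2\im(\bar Z\cE).
\end{equation}
When $\cE=0$, Eqs.~(\ref{nth}) therefore give
\begin{equation}\label{evol}
w_x=\partial_yF,\qquad F=(-m,\Pi).
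\end{equation}
We use the real Sobolev spaces $\cY=H^1\times L^2$ and $\cY^1=H^2\times H^1$ in
the variable $y$, and the pairings
\[
[w,f]=\int(w_1f_2+w_2f_1)\,dy,\qquad
\langle Z_1,Z_2\rangle=\re\int Z_1\bar Z_2\,dy .
\]
For $Z\in1+H^1$ and small $w\in\cY$, the map $\cE$ is smooth with values in
$L^2$. The functional
\[
\cL=\int\Big\{\re[i(\bar Z-1)Z_y]-\omega m-|Z-\sqrt{1+n}|^2
+\tfrac12An^2+Gnm+\tfrac12Bm^2\Big\}dy
\]
has the differential $d\cL=2\langle\cE,dZ\rangle+[dw,F]$.

At $Z=1$, $w=0$, the linearization of $\cE$ in $Z$ is
$\zeta_1+i\zeta_2\mapsto(\beta\zeta_1-\zeta_2')+i(\zeta_1'-\zeta_2)$. It is
invertible from $H^1$ to $L^2$ because $\beta>0$. The implicit function theorem
gives a smooth branch $Z=Z_0(w)$ of solutions of (\ref{E}).

At $Z=h_\tau$, the linearization is a symmetric and compact perturbation of this
operator. Its kernel is spanned by $h_\tau'$, since a planar saddle has only one
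decaying direction, and its range is the orthogonal complement of $h'_\tau$.
Hence the bordered system
\begin{equation}\label{border}
\cE(Z;w)=\lambda h_\tau',\qquad\langle Z-h_\tau,h_\tau'\rangle=0
\end{equation}
has a solution $Z=Z_1(w,\tau)=h_\tau+O(\|w\|)$, $\lambda=\lambda(w,\tau)$, which
is smooth in $(w,\tau)$. By translation invariance, the admissible size of $w$
and the bounds on derivatives are independent of $\tau$.

Let $F_j$ and $H_j$ be the values of $F$ and $\cL$ on the branch $Z_j$. By
(\ref{my}), each $F_j$ is a smooth map into $\cY^1$. The formula for $d\cL$ and
the constraint in (\ref{border}) give $d_wH_j=[dw,F_j]$, and
\[
M(w,\tau):=\partial_\tau H_1=2\lambda\langle h_\tau',\partial_\tau Z_1\rangle
=-2\lambda\,\big(\langle h',h'\rangle+O(\|w\|)\big).
\]
Thus $Z_1$ solves (\ref{E}) if and only if $M=0$. From (\ref{h}),
\[
F_1(0,\tau)=J_\tau,\qquad J=(-\mu,j),\qquad j=g\mu/2-B\mu^2/4 .
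\]
Since $H_1(0,\tau)$ is constant and $d_wM=[dw,\partial_\tau F_1]$, we have
\begin{equation}\label{M1}
M(w,\tau)=\partial_\tau[w,J_\tau]+O(\|w\|^2).
\end{equation}

\medskip\noindent\emph{Solution for a given delay.}
Linearizing (\ref{E}) gives $m=(2\omega-gn)/\kappa$ and $\Pi=(\alpha n+gm)/2$,
where $\kappa=\beta+q^2$ and $q$ is the Fourier variable of $y$. So
$F_0(w)=\cA w+O(\|w\|^2)$, with the Fourier multiplier
\[
\cA=\frac{g+\cN}{\kappa},\qquad
\cN=\begin{pmatrix}0&-2\\ \Gamma^2/2&0\end{pmatrix},\qquad
\Gamma=\sqrt{\alpha\beta-g^2+\alpha q^2}.
\]
Condition (\ref{FU}) makes $\Gamma$ real and comparable to $1+|q|$. Since
$\cN^2=-\Gamma^2$, the equation $w_x=\partial_y(\cA w+f)$ is solved by the
convolution $w=\cG*f$ in $x$, where $\cG(x)$ has the symbol
\begin{equation}\label{green}
\cG(x,q)=\frac12\Big(iq\sgn x+|q|\frac{\cN}{\Gamma}\Big)
\exp\frac{iqgx-|q|\Gamma|x|}{\kappa}.
\end{equation}
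The multiplier $\cN/\Gamma$ is bounded on $\cY$ and on $\cY^1$. The function
$|q|\exp(-|q|\Gamma|x|/\kappa)$ has norm at most $C(1+|q|)$ in both $L^\infty_x$
and $L^2_x$. By Plancherel's theorem and Minkowski's inequality,
\begin{equation}\label{est}
\|\cG*f\|_{\mathcal X}\le C\|f\|_{L^1(\R;\cY^1)},\qquad
\mathcal X=L^2(\R;\cY)\cap L^\infty(\R;\cY).
\end{equation}

Given $\tau\in L^\infty(0,\delta)$, let $(F,H)=(F_1,H_1)(w,\tau(x))$ for
$0<x<\delta$, and $(F,H)=(F_0,H_0)(w)$ elsewhere. Put $f=F-\cA w$. As a map from a
small ball of $\mathcal X$ to $L^1(\R;\cY^1)$, $f$ is bounded by
$C(\|w\|^2+\delta)$, and its derivative by $C(\|w\|+\delta)$. By (\ref{est}),
$w=\cG*f(w)$ is a contraction on a ball of radius $C\delta$. Its fixed point
solves (\ref{evol}), and is a $C^1$ function of $\tau\in L^\infty$ with
derivative $O(\delta)$.

It remains to choose $\tau$ so that $M(x):=M(w(x),\tau(x))$ vanishes almost
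everywhere. This is a variational problem. Indeed, the action
\[
S(\tau)=\int_\R\big(H-\tfrac12[w,F]\big)dx
\]
has the differential
\begin{equation}\label{dS}
dS=\int_0^\delta M\,d\tau\,dx+\frac12\int_\R\big([dw,f]-[w,df]\big)dx
=\int_0^\delta M\,d\tau\,dx .
\end{equation}
Here we used that $\cA$ is symmetric for $[\cdot,\cdot]$, and that $\cG*$ is
symmetric for $\int[\cdot,\cdot]dx$. Both facts hold because the matrices have
equal diagonal entries and are unchanged under $(x,q)\to(-x,-q)$. Adding a
constant to $\tau$ leaves $S$ unchanged, so $\int_0^\delta M\,dx=0$.

In $L^1(\R;\cY^1)$ we have $f=\mathbf 1_{(0,\delta)}J_{\tau(x)}+O(\delta^2)$. For
$|x|<\delta$, the exponential in (\ref{green}) is $1+O(\delta)$, uniformly in
$q$. We insert the resulting $w$ into (\ref{M1}), and from now on regard $\tau$
and $M$ as functions of $X=x/\delta\in(0,1)$. This gives
\begin{equation}\label{M2}
\frac{M(X)}{\delta}=\int_0^1\big\{K_e'+\sgn(X-X')K_o'\big\}
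\big(\tau(X)-\tau(X')\big)\,dX'+O(\delta).
\end{equation}
The remainder is uniform in $X$ and $\tau$, and so is its derivative with respect
to $\tau\in L^\infty$. The kernels are
\[
K_o(s)=\tfrac12[J',J_s],\qquad
K_e(s)=\frac1{8\pi}\int|q|\Big(\Gamma\hat\mu^2-\frac{4\hat\jmath^{\,2}}{\Gamma}\Big)
\cos(qs)\,dq ,
\]
where $\hat\mu=\int\mu e^{-iqy}dy$. They are smooth, odd and even respectively,
and vanish at infinity. We distinguish two cases, according to the value of
\begin{equation}\label{gamma}
\gamma=K_o'(0)=-\tfrac12[J',J']=\frac12\int\mu'^2(g-B\mu)\,dy .
\end{equation}

\medskip\noindent\emph{Choice of the delay for $\gamma\ne0$.}
We look for a monotone $\tau$. Fix $s_0>0$ with $\gamma K_o(s_0)>0$, and a sign
$\varsigma=\pm1$ with $\varsigma[K_e(0)+K_e(s_0)]\ge0$. For a measure $\rho$ on
$\R$, set
\[
K(s)=\varsigma K_e(s)+\sgn\gamma\,K_o(|s|),\qquad
E(\rho)=\iint K(y-y')\,d\rho(y)\,d\rho(y').
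\]
Two atoms of mass $1/2$ at distance $s_0$ have a positive energy, which we call
$E_0$. Choose $\ell$ such that $|K|\le E_0/8$ outside $[-\ell,\ell]$. Put
$d_0=3E_0/(8\sup|K|)$, and fix $R>\max(s_0,3\ell/d_0)$. None of these numbers
depends on $\delta$.

A probability measure $\rho$ on $[-R,R]$ is the distribution of a nondecreasing
function $\vartheta$ on $(0,1)$, its quantile function. We take
\[
\tau=\varsigma\sgn\gamma\;\vartheta,\qquad\Phi(\rho)=2\varsigma\delta^{-2}S(\tau).
\]
The integral in (\ref{M2}) is the gradient of
$\frac12\iint\{K_e+\sgn(X-X')K_o\}(\tau(X)-\tau(X'))\,dX\,dX'$, which equals
$\varsigma E(\rho)/2$ for our monotone $\tau$. By (\ref{dS}), the variation of
$\Phi-E$ between two measures is at most
\begin{equation}\label{lip}
C\delta\|\vartheta-\tilde\vartheta\|_{L^1}\le\epsilon\|\rho-\tilde\rho\|,
\qquad\epsilon=CR\delta,
\end{equation}
where the last norm is the total variation. By Helly's theorem, $\Phi$ has a
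maximizer $\rho$, and $E(\rho)\ge E_0-2\epsilon$.

We first bound the diameter of its support, adapting an argument used for
interaction energies \cite{canizo}. Let $W=K*\rho$, and let $\rho_I$ be the
normalized restriction of $\rho$ to a set $I$ of positive mass. Comparing $\rho$
with $\rho+s(\rho-\rho_I)$ as $s\to0^+$ gives $\int W\,d\rho_I\ge E(\rho)-\epsilon$.
So, for small $\delta$, we have $W\ge E_0/2$ on the support. Consequently, a mass
of at least $d_0$ lies within distance $\ell$ of each point of the support.

Suppose that a gap longer than $\ell$ splits $\rho$ as $d_1\rho_1+d_2\rho_2$,
with probability measures $\rho_1,\rho_2$. Then $d_1,d_2\ge d_0$. The bound
$\int W\,d\rho_i\ge E_0/2$ gives $E(\rho_i)\ge3E_0/8$, hence
$E(\rho_1-\rho_2)\ge E_0/2$. The mean of $\Phi$ over the two admissible measures
$\rho\pm d_0(\rho_1-\rho_2)$ then exceeds $\Phi(\rho)$ by at least
$d_0^2E_0/2-2d_0\epsilon$. This is positive for small $\delta$, so there is no
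such gap. Starting from the left end of the support, we can thus pick successive
points of it with spacings in $(2\ell,3\ell]$. Their $\ell$-neighborhoods are
disjoint, so there are at most $1/d_0$ of them, and the diameter is at most
$3\ell/d_0<R$. After a translation, the support lies strictly inside $(-R,R)$.

Next we show that monotonicity imposes no constraint either. Up to a positive
factor, the gradient of $\Phi$ with respect to $\vartheta$ is $\sgn\gamma\,M$. Let
\[
\Psi(X)=\sgn\gamma\int_X^1M(X')\,dX' .
\]
The variation $\vartheta+s\mathbf 1_{(X,1)}$ is admissible for small $s>0$, so
$\Psi\le0$. For smooth $\varphi$, the variation $\vartheta+s\varphi(\vartheta)$ is
admissible for small $s$ of either sign. Hence $\int M\varphi(\vartheta)\,dX=0$,
and this extends to bounded Borel functions $\varphi$. Taking indicators of open
and closed half-lines, we see that $\Psi$ vanishes except possibly in the interior
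of the maximal intervals on which $\vartheta$ is constant. On such an interval,
(\ref{evol}) gives
\[
\frac{dM}{dx}=[\partial_yF_1,\partial_\tau F_1]=-[J',J']+O(\delta)=2\gamma+O(\delta).
\]
So $\Psi$ would be strictly concave there. As it vanishes at both ends, it would
be positive inside, contradicting $\Psi\le0$. Therefore $\Psi\equiv0$, and $M=0$
almost everywhere.

\medskip\noindent\emph{Choice of the delay for $\gamma=0$.}
The map $\tau\mapsto M/\delta$ preserves the functions of zero mean in
$L^\infty(0,1)$. By (\ref{M2}), on this space it equals
$K_e''(0)\tau+O(\|\tau\|^2+\delta)$, with derivative
$K_e''(0)+O(\|\tau\|+\delta)$. If $K_e''(0)\ne0$, the contraction principle gives
a zero $\tau=O(\delta)$. Since $\Gamma\ge\sqrt\alpha|q|$,
\begin{equation}\label{Ke}
-4\sqrt\alpha\,K_e''(0)\ge\alpha\int\mu''^2dy-\int\mu'^2(g-B\mu)^2dy .
\end{equation}
Regard $T=B\mu$ as a random variable under the normalized weight $\mu'^2dy$. Its
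mean is $g$, because $\gamma=0$; call its variance $\Sigma$. Let
$s=\sqrt{2B}=\sqrt{\beta+1}$. By (\ref{mu}), the density of $T$ on $(0,2s+2)$ is
proportional to
\[
\sqrt{T(2s+2-T)}\;\sqrt{T(2s-2+T)} .
\]
The first factor is symmetric about $s+1$ and the second is increasing, so
$g>s+1$. It follows that $g^2-2g>\beta$ and $\alpha>g^2/\beta>1$. Moreover,
(\ref{mu}) gives $\mu'''=(\beta+3T-\frac32T^2)\mu'$, and
$\int\mu''^2=-\int\mu'\mu'''$. Divided by $\int\mu'^2$, the right side of
(\ref{Ke}) is therefore
\[
\alpha\big[\tfrac32\Sigma+\tfrac32(g^2-2g)-\beta\big]-\Sigma>0 ,
\]
as required.

\medskip\noindent\emph{Return to the background.}
In both cases (\ref{E}) now holds for almost every $x$. Let
$\tilde w=(\cG/iq)*f$. The operators $\cG(x)/iq$ are uniformly bounded on
$\cY^1$, strongly continuous for $x\ne0$, and tend strongly to zero as
$|x|\to\infty$. By dominated convergence, $\tilde w(x)$ is continuous in $\cY^1$,
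is $O(\delta)$, and tends to zero as $|x|\to\infty$. It satisfies $\tilde w_y=w$
and $\tilde w_x=F$. Its second component is thus a phase $\theta$ with
$\theta_y=\omega$ and $\theta_x=\Pi$. Together with (\ref{my}), this gives
(\ref{nth}), so we have a solution of (\ref{uv}) of the form (\ref{RW}).

As functions of $x$ with values in $H^1$, both $u-1$ and $v-1$ tend to zero as
$|x|\to\infty$. Their ranges are relatively compact, since $\tau$ is bounded, so
they also decay as $|y|\to\infty$ uniformly in $x$. Finally, $w\in\mathcal X$
gives $n,m\in L^2(\R^2)$. This proves (I).

\section{Regular solutions}
\label{sec:reg}

Where the fields are close to the background, let $u=\sqrt{1+n}\,e^{i\theta}$ and
$v=\sqrt{1+m}\,e^{i(\theta+\chi)}$. Eqs.~(\ref{uv}) take the form
\begin{equation}\label{polar}
\theta_x=\frac{\alpha n+gm}{2}+R_1,\quad
(\theta+\chi)_y=\frac{gn+\beta m}{2}+R_2,\quad
m_y=-n_x=2\chi+R_3,
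\end{equation}
with
\begin{align*}
R_1&=\sqrt{\frac{1+m}{1+n}}\cos\chi-1+\frac{n-m}2
=\frac{3n^2-2nm-m^2}{8}+O(\chi^2+|n|^3+|m|^3),\\
R_3&=2\sqrt{(1+n)(1+m)}\,\sin\chi-2\chi .
\end{align*}
The term $R_2$ is obtained from $R_1$ by exchanging $n$ and $m$. We now take
Fourier transforms in both variables. The relation $m_y=-n_x$ allows us to write
$\hat n=iq\hat\psi$, $\hat m=-ip\hat\psi$. Eliminating $\theta$ by cross
differentiation gives
\begin{equation}\label{four}
D\hat\psi=2\,\mathbf e\cdot(\hat R_1,\hat R_2,\hat R_3),\qquad
(\hat n,\hat m,\hat\chi)=\mathbf e\,\hat\psi-(0,0,\hat R_3/2),
\end{equation}
where $\mathbf e=(iq,-ip,pq/2)$ and the dot product involves no conjugation. In
particular, this yields the dispersion relation (\ref{D}).

\medskip\noindent\emph{Existence near the threshold.}
To prove (II) we perturb the lump, as was done for traveling waves of other
equations in Refs.~\cite{lwwy,eg}. We rely on the nondegeneracy theorem of Liu and
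Wei \cite[Theorem 1]{liuwei}: every smooth solution of
$(\varphi_{YY}-\varphi+6\Lambda\varphi)_{YY}=\varphi_{XX}$ that tends to zero at
infinity is a linear combination of $\Lambda_X$ and $\Lambda_Y$.

By (\ref{edge}) and the assumption on $\varrho$, the limiting values as
$\varepsilon\to0$ satisfy $\beta>0$, $\alpha=r^2\beta$ and $r\ne0,\pm1$. Let
$X=\varepsilon^2x$ and $Y=\varepsilon(y+rx)$, with dual variables $P,Q$. Then
$q=\varepsilon Q$, $p=\varepsilon(rQ+\varepsilon P)$, and
\[
D=\varepsilon^4\Delta_\varepsilon,\qquad
\Delta_\varepsilon=Q^2(rQ+\varepsilon P)^2+\beta P^2+Q^2/\beta .
\]
Put $\mathbf N=(n/\varepsilon^2,m/\varepsilon^2,\chi/\varepsilon^3)$ and
$\mathbf T=(R_1/\varepsilon^4,R_2/\varepsilon^4,R_3/\varepsilon^3)$.
Eq.~(\ref{four}) becomes the fixed point problem
\begin{equation}\label{fix}
\hat{\mathbf N}=2\,\mathbf s\,(\mathbf s\cdot\hat{\mathbf T})-(0,0,\hat T_3/2),
\qquad
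\mathbf s=\frac{\big(iQ,\,-i(rQ+\varepsilon P),\,Q(rQ+\varepsilon P)/2\big)}
{\sqrt{\Delta_\varepsilon}} .
\end{equation}
We solve it for real $\mathbf N\in H^{k+2}(\R^2)^3$, with $N_1,N_2$ even and
$N_3$ odd under $(X,Y)\to(-X,-Y)$. The right side preserves these parities.

The vector $\mathbf s$ is bounded uniformly in $\varepsilon$, and converges
uniformly on bounded sets as $\varepsilon\to0$. Its first component is also
uniformly small at infinity. Indeed, given a large $L$, we have
$|s_1|^2\le1/(\beta L^2)$ for $|P|\ge L|Q|$, while $|s_1|^2\le4/(rQ)^2$ for
$|P|\le L|Q|$ once $\varepsilon L\le|r|/2$. Since
$|s_2+rs_1|\le\varepsilon/\sqrt\beta$, all the products $s_is_j$ other than
$s_3^2$ converge uniformly on $\R^2\setminus\{0\}$, to limits that vanish at
infinity. The product $s_3^2$ multiplies only $T_3=O(\varepsilon^2)$. As $H^{k+2}$
is an algebra, the right side of (\ref{fix}) converges, together with its
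derivative, uniformly on bounded sets.

In the limit problem, $N_2=-rN_1$, the component $N_3$ is determined by $N_1$, and
\[
T_1-rT_2=dN_1^2,\qquad d=\tfrac38(1+r)^2(1-r)\neq0 .
\]
The remaining equation is $\Delta_0\hat N_1=-2dQ^2\widehat{N_1^2}$, that is,
\[
(\alpha N_{1YY}-N_1-2d\beta N_1^2)_{YY}=\beta^2N_{1XX}.
\]
By (\ref{lump}), it has the solution
$N_1=-\frac{3}{2d\beta}\Lambda\big(Y/\sqrt\alpha,\,X/(\beta\sqrt\alpha)\big)$.

At this solution, the derivative of the limit map consists of multiplications by
smooth decaying functions, followed by bounded Fourier multipliers that vanish at
infinity. It is therefore compact. A vector fixed by this derivative is
determined by its first component, which solves the linearized lump equation. This
component is smooth and decays, since $Q^2/\Delta_0\le C(1+|P|+|Q|)^{-1}$ gains
one derivative at each iteration. It is even, whereas $\Lambda_X$ and $\Lambda_Y$
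are odd, so it vanishes by the theorem of Liu and Wei. The Fredholm alternative
and the implicit function theorem now give a solution of (\ref{fix}) for small
$\varepsilon$, which converges to the limit solution. This is (\ref{small}).

By (\ref{four}), the expressions for $\theta_x$ and $\theta_y$ in (\ref{polar})
are compatible. They belong to $H^{k+1}$, and their Fourier transforms are bounded
near the origin because $R_j\in L^1$. Hence they have a potential $\theta$ with
$\hat\theta\in L^1(\R^2)$, and $\theta$ tends to zero at infinity. This proves (II).

\medskip\noindent\emph{Nonexistence.}
The proof of (III) follows the strategy of Gravejat \cite{gravejat} for supersonic
Gross--Pitaevskii traveling waves: a low-frequency condition is played against an
integral identity. Let $(u,v)$ be a regular rogue wave, and let $\alpha\beta<g^2$.
Outside a large disc, let $\theta$ and $\theta+\chi$ be the principal arguments
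of $u$ and $v$. Extend them to $C^1$ functions on $\R^2$, and \emph{define}
$R_1,R_2,R_3$ by (\ref{polar}). Eqs.~(\ref{uv}) show that $u-v\in L^2$, hence
$\chi\in L^2$. The $R_j$ are continuous, and outside the disc they are
$O(n^2+m^2+\chi^2)$. So they are integrable, their transforms are continuous, and
(\ref{four}) holds almost everywhere.

The function $\hat\psi$ is locally square integrable away from the origin, whereas
$1/D$ is not square integrable near any real zero of $D$. Hence
$\mathbf e\cdot(\hat R_1,\hat R_2,\hat R_3)$ vanishes at all such zeros. The
quadratic part of $D$ changes sign across two distinct lines, so zeros of $D$
approach the origin along both directions. We conclude that
$q\hat R_1(0)-p\hat R_2(0)=0$ for two independent vectors $(p,q)$, and therefore
\begin{equation}\label{R0}
\iint R_1\,dx\,dy=\iint R_2\,dx\,dy=0 .
\end{equation}

On the other hand, Eqs.~(\ref{uv}) read $iu_x+\partial_{\bar u}\mathcal H=0$ and
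$iv_y+\partial_{\bar v}\mathcal H=0$, with
\[
\mathcal H=\tfrac12An^2+Gnm+\tfrac12Bm^2-|u-v|^2\in L^1(\R^2).
\]
Let $(I_1,I_2)=\im(\bar v\nabla v)-\nabla(\theta+\chi)$. This field equals
$m\nabla(\theta+\chi)$ outside the disc, so it is integrable. In the sense of
distributions,
\[
\partial_x\mathcal H=2\im(\bar v_xv_y)=\partial_xI_2-\partial_yI_1 .
\]
An integrable divergence-free field has zero integral, as one sees by testing it
against the gradient of $x$ times an expanding cutoff. Applied to
$(\mathcal H-I_2,I_1)$, this gives $\iint\mathcal H=\iint I_2$. Computing $I_2$
from (\ref{uv}) and (\ref{polar}), and repeating the argument for $u$, we obtain
\begin{align*}
\iint\mathcal H&=\iint\big(Bm^2+Gnm-\tfrac12|u-v|^2-R_2\big),\\
\iint\mathcal H&=\iint\big(An^2+Gnm-\tfrac12|u-v|^2-R_1\big).
\end{align*}
Their sum is the identity
\begin{equation}\label{poho}
\iint|u-v|^2\,dx\,dy=\iint(R_1+R_2)\,dx\,dy .
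\end{equation}
By (\ref{R0}), $u=v$. Then $n_x=-2\im(\bar uv)=0$, so $n=m=0$. Now (\ref{uv}) gives
$u_x=0$, whence $u=v=1$. This contradiction proves (III).

\section{Discussion and conclusions}
\label{sec:concl}

The MTM rogue wave calls for a medium in which SPM is suppressed \cite{dwa}. The
present solutions need the opposite ordering, which an ordinary Kerr nonlinearity
can provide. For two orthogonal linear polarizations of a birefringent fiber, XPM
is two thirds of SPM, so that $\sigma=3/2$. The ratio (\ref{peak}) can then
approach $(1+2\sqrt5/3)^2\simeq6.2$. Periodic coupling of co-propagating modes
\cite{wabnitz} is also covered, since (\ref{def}) is unchanged when space and time
exchange roles. For waves guided in separate cores, XPM is negligible. This is the
case $G=0$ of (\ref{uv}), to which (I) applies as well, because its proof uses
only (\ref{FU}).

Result (III) also bears on weaker SPM. For $a=b$ and $|\sigma|<1$, it requires
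$a^2\le\nu^2/(1-\sigma)$. For the hydrodynamic value $\sigma=-1/2$ this is
$a^2\le2\nu^2/3$, a bound that is violated by the background $a=0.9$, $\nu=-1$
simulated in Ref.~\cite{dwa}. No adjustment of the initial data could thus have
produced a regular rogue wave on that background.

Our results have limitations. The solutions are exact, but only their leading
terms are explicit. The large ones have sharp edges, which a real medium would
smooth through effects outside the CMEs, and the regular ones are weak. Since the
background is unstable, we make no claim about stability. We do not know whether
regular rogue waves of large amplitude exist for $\sigma\ne0$. Existence also
remains open for $\sigma\neq0$ on the baseband unstable backgrounds with
$\alpha,\beta<0$, where linear waves can carry energy away. These are the only
baseband unstable backgrounds of a standard fiber grating, for which $\sigma=1/2$.

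In summary, radiation-free rogue waves of the Bragg grating equations are not
confined to the integrable Thirring limit. They exist for every $|\sigma|>1$, on
all the backgrounds (\ref{thr}), and their peak intensity can come arbitrarily
close to that of the Peregrine solution.

\begin{thebibliography}{99}
\bibitem{kharif} C. Kharif, E. Pelinovsky, A. Slunyaev, Rogue Waves in the Ocean,
Springer, 2009.
\bibitem{solli} D.R. Solli, C. Ropers, P. Koonath, B. Jalali, Nature 450 (2007) 1054.
\bibitem{peregrine} D.H. Peregrine, J. Austral. Math. Soc. Ser. B 25 (1983) 16.
\bibitem{kibler} B. Kibler et al., Nature Phys. 6 (2010) 790.
\bibitem{baronio14} F. Baronio, M. Conforti, A. Degasperis, S. Lombardo,
M. Onorato, S. Wabnitz, Phys. Rev. Lett. 113 (2014) 034101.
\bibitem{baronio15} F. Baronio, S. Chen, P. Grelu, S. Wabnitz, M. Conforti,
Phys. Rev. A 91 (2015) 033804.
\bibitem{ward} C.B. Ward, P.G. Kevrekidis, N. Whitaker, Evaluating the robustness
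of rogue waves under perturbations, arXiv:1712.03292.
\bibitem{henninger} J. Henninger, Rogue waves for semilinear wave equations,
arXiv:2606.07021.
\bibitem{dwa} A. Degasperis, S. Wabnitz, A.B. Aceves, Bragg grating rogue wave,
Phys. Lett. A 379 (2015) 1067; arXiv:1501.05644.
\bibitem{guo} L. Guo, L. Wang, Y. Cheng, J. He, Commun. Nonlinear Sci. Numer.
Simul. 52 (2017) 11.
\bibitem{ye} Y. Ye, L. Bu, C. Pan, S. Chen, D. Mihalache, F. Baronio, Rom. Rep.
Phys. 73 (2021) 117.
\bibitem{chen} J. Chen, B. Yang, B.-F. Feng, Rogue waves in the massive Thirring
model, Stud. Appl. Math. 151 (2023) 1020; arXiv:2208.03747.
\bibitem{zhao} Z. Zhao, D.E. Pelinovsky, Algebraic dark solitons versus rogue
waves in the massive Thirring model, arXiv:2611.27045.
\bibitem{aw} A.B. Aceves, S. Wabnitz, Phys. Lett. A 141 (1989) 37.
\bibitem{xie} X. Xie, S. Li, L. Liu, Temporally modulated nonlinear waves of the
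generalized massive Thirring model: A complete classification and global
reconstruction, arXiv:2612.28272.
\bibitem{adw} A.B. Aceves, C. De Angelis, S. Wabnitz, Opt. Lett. 17 (1992) 1566.
\bibitem{desterke} C.M. de Sterke, J. Opt. Soc. Am. B 15 (1998) 2660.
\bibitem{clarkson} P.A. Clarkson, E. Dowie, Trans. Math. Appl. 1 (2017) tnx003.
\bibitem{mimura} M. Mimura, M. Tabata, Y. Hosono, SIAM J. Math. Anal. 11 (1980) 613.
\bibitem{mackay} R.S. MacKay, S. Aubry, Nonlinearity 7 (1994) 1623.
\bibitem{canizo} J.A. Ca\~nizo, J.A. Carrillo, F.S. Patacchini, Arch. Ration.
Mech. Anal. 217 (2015) 1197.
\bibitem{lwwy} Y. Liu, Z. Wang, J. Wei, W. Yang, From KP-I lump solution to
travelling waves of Gross--Pitaevskii equation, arXiv:2110.15472.
\bibitem{eg} M. Ehrnstr\"om, M.D. Groves, A plethora of fully localised solitary
waves for the full-dispersion Kadomtsev--Petviashvili equation, arXiv:2512.15487.
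\bibitem{liuwei} Y. Liu, J. Wei, Nondegeneracy, Morse index and orbital stability
of the KP-I lump solution, Arch. Ration. Mech. Anal. 234 (2019) 1335;
arXiv:1703.09879.
\bibitem{gravejat} P. Gravejat, Commun. Math. Phys. 243 (2003) 93.
\bibitem{wabnitz} S. Wabnitz, Opt. Lett. 14 (1989) 1071.
\end{thebibliography}
\end{document}
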